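# The Landscape of Graph Contractions Beyond Bounded Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a graph $G$ from a minor-closed class contracts to a fixed graph $H$, both with and without labels. Kamiński and Thilikos [STACS 2012] proved that it is fixed-parameter tractable on graphs of bounded Euler genus.

Graphs in a proper minor-closed class are built from four ingredients: surfaces, clique-sums, apices and vortices. We determine the effect of each. A single apex over a planar graph makes the problem NP-complete for a fixed target. So does a single vortex, and hence tractability does not extend to apex-minor-free graphs. In contrast, the problem is polynomial for every fixed target on clique-sums of graphs of bounded genus, and also on $K_{3,t}$-minor-free graphs.

These results yield complete dichotomies for excluded cliques and bicliques. Unless P = NP, contraction to every fixed target is polynomial on $K_r$-minor-free graphs exactly when $r\le5$, and on $K_{p,q}$-minor-free graphs exactly when $\min(p,q)\le3$.

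*Keywords:* Labeled Contraction, Graph Minors, Apex-Minor-Free Graphs, Euler Genus

## 1 Introduction

For every fixed graph $H$, an $H$-minor can be detected in polynomial time [15]. The picture changes when only edge contractions are allowed. The problem $H$-Contractibility asks whether $G$ contracts to a graph isomorphic to $H$, and Brouwer and Veldman [1] showed that it is NP-complete already for $H=P_4$. Lafond and Marchand [11] introduced the following labeled version.

> **Labeled Contractibility**
> **Input:** Graphs $G$ and $H$ with $V(H)\subseteq V(G)$.
> **Question:** Can $G$ be contracted to $H$ so that each vertex of $H$ keeps its label?

Mathur and Tale [13] studied how treewidth, maximum degree and degeneracy affect this problem, and asked about fixed targets such as paths. The underlying question, for both versions, is which structure in $G$ makes contraction tractable.

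Kamiński, Paulusma and Thilikos [8] gave a polynomial algorithm for every fixed $H$ on planar graphs. Kamiński and Thilikos [9] then proved fixed-parameter tractability on graphs of bounded Euler genus. For the related induced minor problem, planar targets are tractable on every proper minor-closed class [6].

Two questions remain, which we believe go back to [9]. Is contraction to a fixed target hard on some proper minor-closed class? Does tractability extend to classes that exclude an *apex graph*, that is, a graph that becomes planar after deleting one vertex? These classes are the natural candidate, since they are where the grid theory for contractions applies [4].

We answer the first question with apex graphs themselves.

**Theorem 1.** *Labeled Contractibility is NP-complete on apex graphs, even when $H=P_4$. For some tree $H$ on nine vertices, $H$-Contractibility is NP-complete on apex graphs.*

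The answer to the second question is negative unless P = NP. Let $\mathcal P_k$ be the class of graphs $G$ having a set $Z$ of at most $k$ vertices such that $G-Z$ can be drawn in the plane with all neighbors of $Z$ on the outer face. The vertices of $Z$ then form a single vortex in that face.

**Theorem 2.** *For some $k$, both problems are NP-complete on $\mathcal P_k$ for fixed targets. The class $\mathcal P_k$ is minor-closed and excludes an apex graph.*

On the positive side, let $\mathcal C_\gamma$ be the minor-closed class of graphs with a tree decomposition whose torsos all have Euler genus at most $\gamma$. These are the clique-sums of graphs of Euler genus at most $\gamma$.

**Theorem 3.** *Let $\mathcal C$ be $\mathcal C_\gamma$ or the class of $K_{3,t}$-minor-free graphs. There is a constant $d$ such that, for every fixed $H$ and for $n$-vertex graphs in $\mathcal C$,*

- *Labeled Contractibility can be solved in time $\mathcal O(n^d)$, and*
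- *$H$-Contractibility can be solved in time $\mathcal O(n^{|V(H)|+d})$.*

The first item is non-uniform fixed-parameter tractability. Together, the three theorems classify every combination of the ingredients of the Graph Minor Structure Theorem [15], and so every level of the hierarchy in [16]. Surfaces and clique-sums are tractable, and allowing apices or vortices gives NP-completeness.

**Corollary 4.** *Let $F$ be $K_r$ or $K_{p,q}$. If $r\le5$, respectively $\min(p,q)\le3$, then both problems are polynomial on $F$-minor-free graphs for every fixed target. Otherwise both are NP-complete on $F$-minor-free graphs for some fixed target.*

*Proof.* By Wagner's theorem [18], $K_5$-minor-free graphs lie in $\mathcal C_1$, so Theorem 3 covers the first case. Apex graphs have no $K_6$ minor and no $K_{4,4}$ minor, so Theorem 1 covers the second. ∎

The closest relatives of Theorem 1 concern partitions into two connected sets with prescribed terminals. That problem is NP-complete on planar graphs [5], and on general graphs when one terminal set has size two [7]. We need both restrictions at once. A related path problem on planar graphs is treated in [10]. Theorem 3 uses [3, 9, 12, 16] as black boxes. The idea of embedding one apex by covering its neighbors with few faces is described in [3].

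**Organization.** Section 2 fixes notation. Sections 3 and 4 prove Theorems 1 and 2 by reductions from variants of 3-SAT. Section 5 proves Theorem 3, and Section 6 states what remains open.

## 2 Preliminaries

A *witness structure* of $G$ into $H$ is a coloring of $V(G)$ by $V(H)$ such that each color class $W(x)$ is nonempty and connected, and distinct classes $W(x),W(y)$ are adjacent exactly when $xy\in E(H)$. One exists if and only if $G$ contracts to $H$. In the labeled problem we also require $x\in W(x)$, and we call $x$ a *representative* [11]. Two colors are *compatible* if they are equal or adjacent in $H$. Both problems are clearly in NP.

**Lemma 2.1.** *Let $H$ be a connected labeled contraction of $G$ with at least three vertices. If $G-x$ is connected for every leaf $x$ of $H$, then some witness structure has $W(x)=\{x\}$ for all leaves $x$.*

*Proof.* Let $y$ be the neighbor of $x$. Each component of $W(x)-x$ has a neighbor outside $W(x)$, and all such neighbors lie in $W(y)$. Move these components to $W(y)$. ∎

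**Lemma 2.2.** *Let $V(H)=\{r_1,\dots,r_h\}\subseteq V(G)$, let $m>h$, and suppose that $G$ has no $K_m$ minor. Obtain $G^+$ and $H^+$ by extending each $r_i$ with new vertices to a clique of size $m+i$. Then $G^+$ contracts to a graph isomorphic to $H^+$ if and only if $H$ is a labeled contraction of $G$.*

*Proof.* The backward direction is immediate. For the other, call the added cliques $M_i$ in $G^+$ and $L_i$ in $H^+$. The witness sets of $L_i$ restrict to a clique minor in one block of $G^+$, which must be some $M_j$ with $j\ge i$. Since $|M_j|<2m$, different $i$ give different $j$, and so $j=i$ for all $i$.

Each witness set of $L_i$ therefore contains exactly one vertex of $M_i$. Those not containing $r_i$ are singletons with no neighbor outside $M_i$. Hence $r_i\in W(r_i)$, after permuting $L_i$ if $r_i$ is isolated in $H$. The sets $W(r_i)$ form the required labeled witness structure. ∎

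## 3 NP-hardness on Apex Graphs

We prove Theorem 1 through an auxiliary problem.

> **Plane Path with Conflicts**
> **Input:** A plane graph $\Gamma$ with blue and red edges, and vertices $s,s^*$.
> **Question:** Is there a blue $s$–$s^*$ path that does not contain both ends of any red edge?

**Lemma 3.1.** *Plane Path with Conflicts is NP-hard.*

*Proof.* We reduce from planar satisfiability with clauses of size two or three, where each variable occurs twice positively and once negatively [2].

A *diamond* consists of two parallel blue paths of length two. Each clause gets a gadget with an entrance, an exit, and one *port* per literal.

- A clause of size two is a diamond whose two middle vertices are the ports.
- A clause of size three has two parallel branches. The lower one is a blue path of length two through a port $p_3$. The upper one is a series of two diamonds, with upper middle vertices $p_1,p_2$ (the other ports) and lower middle vertices $q_1,q_2$. A red edge $q_1q_2$ is drawn between the branches.

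In both cases the ports lie on the outer face of the gadget. Every conflict-free traversal uses a port, and each port can be the only one used.

Take a straight-line drawing of the incidence graph in which the clauses have distinct horizontal coordinates. Place each gadget in a small disc around its clause. For each variable, follow the incidence edges to join its negative port to its two positive ports by red curves. These curves do not cross.

From left to right, join the exit of each gadget to the entrance of the next by disjoint blue curves. They can be taken straight outside the discs and winding at most once inside them. They therefore cross the red curves only polynomially often. Let $s$ be the first entrance and $s^*$ the last exit.

Replace each crossing by a diamond, and attach the two halves of the red curve to the middle vertices on their respective sides. A conflict $uv$ becomes a chain of red edges $ua_1,b_1a_2,\dots,b_\ell v$, and every blue $s$–$s^*$ path uses exactly one of $a_i,b_i$ for each $i$. If a conflict-free path uses $u$, then it uses every $b_i$ and avoids $v$. If $u$ is unused, choosing every $a_i$ causes no conflict, and the case of $v$ is symmetric.

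A solution thus amounts to choosing a literal from each clause without choosing two opposite literals. ∎

*Proof of Theorem 1.* Let $(\Gamma,s,s^*)$ be an instance of this problem.

*Construction of $G$ and $H$:* Subdivide every blue edge. In every face of $\Gamma$, put a *face vertex* adjacent to all vertices on its boundary, and then erase the red edges. Add a leaf $t$ at $s^*$ and a vertex $a$ adjacent to all face vertices. Then $G-a$ is planar. Let $b$ be a face vertex adjacent to $s$, and let $H$ be the path $a,b,s,t$.

($\Rightarrow$) Given a solution, let $W(s)$ be its subdivided path $P$. Let $W(a)=\{a\}$ and $W(t)=\{t\}$, and let $W(b)$ be the rest. Only the connectivity of $W(b)$ needs proof.

Every vertex of $W(b)$ is a face vertex or is adjacent to one. Since $P$ is acyclic, the edges of $\Gamma$ outside $P$ form a connected spanning subgraph of the dual. For a blue such edge, its subdivision vertex joins the two incident face vertices. For a red edge, an end outside $P$ does so.

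($\Leftarrow$) By Lemma 2.1, assume $W(a)=\{a\}$ and $W(t)=\{t\}$. Then all face vertices lie in $W(b)$, and $W(s)$ contains a subdivided blue $s$–$s^*$ path. Suppose this path contains both ends of a red edge. Together with the erased edge, it then contains a closed curve with face vertices on both sides. This contradicts the connectivity of $W(b)$.

For the unlabeled problem, add to both graphs a path $a,a_1,\dots,a_4$ and a leaf $t'$ at $s$. The target becomes a tree on nine vertices, and a labeled solution extends to it.

Conversely, every old vertex other than $t$ is within distance two of $a$. So $\{a_4,t\}$ and $\{a_4,t'\}$ are the only pairs at distance at least seven in the new host. Contraction does not increase distances. Hence $W(a_4)=\{a_4\}$ and, by symmetry, $W(t)=\{t\}$ and $W(t')=\{t'\}$. The path $a_4,\dots,a_1,a,b,s,t'$ must then visit the corresponding witness sets in order. Deleting the added vertices gives a labeled solution. ∎

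## 4 NP-hardness on Apex-Minor-Free Graphs

We first prove the last sentence of Theorem 2.

**Lemma 4.1.** *The class $\mathcal P_k$ is minor-closed and excludes an apex graph.*

*Proof.* The only nontrivial operation is contracting a vertex $v\notin Z$ into a vertex of $Z$. Here $v$ is on the outer face, so its neighbors outside $Z$ lie on the outer face of $G-Z-v$.

If $G\in\mathcal P_k$ has a universal vertex $u$, then $G-Z-u$ is outerplanar, so $G$ has treewidth at most $k+3$. Thus a large grid with an added universal vertex is not in $\mathcal P_k$. ∎

We reduce from 3-SAT with three distinct variables in each clause and at most four occurrences of each variable [17]. Suppose there are $q$ variables and $m$ clauses, and variable $j$ occurs $o_j\ge1$ times.

The idea is to force many parallel monochromatic paths through a triangulated grid. Each variable has a bundle of further strands between two of these paths, and the choice of gap encodes its value. The strands end in pairs, and only at quadrangular faces. A narrow row for each clause forces one pair to end above it.

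*Construction of $H$:* Take a path $e_0,e_1,\dots,e_8$ and a vertex $f$ adjacent to $e_0,e_2,e_4,e_6,e_8$. Give each of these ten vertices $x$ a private leaf $x'$. We call $e_1,e_3,e_5,e_7$ the *odd* colors.

*Construction of $G$:* Set
$$M=6m,\quad D=2M+4,\quad B=4(q+1)D,\quad N=(q+1)B,$$
$$\Omega=(q+1)(B+D+1)+M.$$
An *option* is a pair $(j,\tau)$ of a variable and a value $\tau\in\{0,1\}$. Its *index* is the odd number $\xi(j,\tau)=jB+\tau D+1$.

Start with the grid on vertices $(y,i)$, with rows $0\le y\le4\Omega(7m+1)$ and positions $1\le i\le\Omega$. Add the diagonals $(y,i)(y+1,i+1)$ for even $y$ and $(y,i+1)(y+1,i)$ for odd $y$. To *narrow* row $y$ to width $w$ is to contract $(y,w),\dots,(y,\Omega)$ into one vertex.

To create a *site* for option $(j,\tau)$ in an even row $y$, narrow that row to width $N+2M$ and delete the diagonal $(y,i)(y+1,i+1)$ with $i=\xi(j,\tau)+M$. The site is the resulting quadrangular face.

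Use the rows $4\Omega,8\Omega,\dots$ in groups of seven, one group for each clause $z=1,\dots,m$, as follows.

1. Three rows get one site each, for the options that make a literal of $z$ true.
2. One row, the *bottleneck* of $z$, is narrowed to width $N+6(m-z)+4$.
3. Three rows get one site each, for the options that make a literal of $z$ false.

Narrow the bottom row to width $N$, and call the resulting plane graph $L$. Its inner faces are triangles, except for the sites. Each option $(j,\tau)$ has exactly $o_j$ sites.

Divide the top row into $q+1$ groups of $B+D+1$ *anchors*. Between group $j-1$ and group $j$, put the $2o_j$ *terminals* of variable $j$, numbering the groups from $0$. The graph $G$ is the disjoint union of $L$ and $H$ with the following added edges.

- Every anchor is adjacent to $e_0$ and $f$.
- The $k$-th terminal of each variable is adjacent to $e_k$ and $e_k'$.
- The bottom vertex in position $x$ is adjacent to $e_0'$ if $x$ is odd, and to $f'$ if $x$ is even.

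Thus $G\in\mathcal P_{20}$. We show that the formula is satisfiable if and only if $H$ is a labeled contraction of $G$.

($\Rightarrow$) Let $(\tau_j)$ be a satisfying assignment. We color the grid before narrowing, making sure that every contracted segment is monochromatic.

A *layout* divides a row into nonempty intervals, called *strands*, such that consecutive strands have adjacent colors. Passing from an even row to the next, we may move any of the boundaries between strands one step right, provided all strands stay nonempty. Passing from an odd row, we may move them one step left. In either case each strand stays connected, and every edge joins equal or consecutive strands. By moving every boundary toward its target whenever allowed, we can pass between any two layouts with the same color sequence within $2\Omega$ rows.

In the top row, use $N$ strands on the anchors, colored alternately $e_0,f$. Arrange them so that exactly $\xi(j,\tau_j)$ precede the terminals of variable $j$. This is possible because each group must hold between $1$ and $B+D+1$ strands. Give the terminals of $j$ the colors $e_1,\dots,e_{2o_j}$. These strands are the *bundle* of $j$, and it lies between a strand of color $e_0$ and one of color $f$.

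At a site of a chosen option $(j,\tau_j)$, place the last two strands $e_{2k-1},e_{2k}$ of bundle $j$ at the positions $i=\xi(j,\tau_j)+M$ and $i+1$. There are at most $M-2$ other bundle strands. So there is room on both sides, and the last strand of the row can cover the contracted segment.

In the next row, give position $i$ to the preceding strand $e_{2k-2}$ and position $i+1$ to the following strand $f$. The only edge that would join incompatible colors is the deleted diagonal. At any other site, use a layout whose last strand covers the contracted segment, and repeat it in the next row.

In each row, the number of strands is $N$ plus twice the number of chosen sites still to come. At the bottleneck of $z$ this is at most $N+6(m-z)+4$, so the strands fit. The $N$ strands that remain match the bottom row. Every strand is adjacent to its representative in the top row, and all edges of $H$ are present in $G$. We have a witness structure.

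($\Leftarrow$) By Lemma 2.1, assume that the leaves have singleton witness sets. Then terminals and bottom vertices have the colors prescribed by their adjacent leaves. Every anchor has color $e_0$ or $f$.

*The paths.* The bottom vertex $x$ has a monochromatic path to its representative. Stop this path at its first vertex in the top row, which is an anchor, and call it $P_x$. If two such paths met, they would have the same color and would separate a bottom vertex of the other color from the top row. Thus $P_1,\dots,P_N$ are disjoint and appear from left to right.

Let $x_j$ count the paths ending to the left of the terminals of $j$. Counting anchors on both sides gives
$$|x_j-jB|\le(q+1)(D+1)<B/3.$$
In particular, the $x_j$ are distinct and lie in $[1,N-1]$. Let $\Delta_j$ be the closed disc between $P_{x_j}$ and $P_{x_j+1}$.

*Each pair of terminals needs a site.* Fix $k\le o_j$. Exactly one edge on the boundary of $\Delta_j$ has the colors $\{e_{2k-1},e_{2k}\}$. By the parity argument of Sperner's lemma, some face inside $\Delta_j$ has an odd number of such edges.

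In $L$, the color $e_{2k-1}$ can be adjacent only to itself, $e_{2k-2}$ and $e_{2k}$. So on this face, a run of color $e_{2k-1}$ is flanked by $e_{2k-2}$ and $e_{2k}$. These two colors are not adjacent in $H$. The face is therefore a site with these colors at opposite corners. Its fourth corner is compatible with both, and hence has no other odd color. Different values of $k$ thus give different sites.

*The sites determine a value.* Consider a vertex of $\Delta_j$ in position $p$ of a row of width $N+2M$. The paths $P_1,\dots,P_{x_j}$ meet this row in positions at most $p$, and the others meet it in positions at least $p$. Hence $x_j\le p\le x_j+2M+1$.

So every site in $\Delta_j$ belongs to an option whose index is within $M+1$ of $x_j$. By the choice of $B$ and $D$, at most one option qualifies, and it has the form $(j,\tau_j)$. It has only $o_j$ sites, so all of them were found above.

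*Counting.* Each of these sites has vertices of colors $e_{2k-1}$ and $e_{2k}$, for its own $k$. Their monochromatic paths to the representatives stay in $\Delta_j$ until they reach the top row. Thus every site of a chosen option accounts for two vertices in each row above it, in addition to the $N$ vertices of the paths.

If all three literals of clause $z$ were false under $(\tau_j)$, its bottleneck would need $N+6(m-z)+6$ vertices. So $(\tau_j)$ satisfies the formula.

Finally, $G$ has no $K_{25}$ minor, so Lemma 2.2 transfers the hardness to a fixed unlabeled target. It adds a constant number of vertices, all of which can be put into $Z$. This proves Theorem 2. ∎

## 5 Parameterized by the Order of the Target

We prove Theorem 3 by reducing to highly connected graphs. We show that these embed in a surface of bounded genus, apart from small parts attached at three or fewer vertices. Such parts can be replaced by planar ones.

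### 5.1 Tools

A graph is *$(s,c)$-unbreakable* if it has no separation $(X,Y)$ of order at most $c$ with $|X\setminus Y|>s$ and $|Y\setminus X|>s$. We use two immediate consequences.

- **(U1)** After deleting at most $c$ vertices, at most one component has more than $s$ vertices. The components with at most $s$ vertices have at most $3s$ vertices in total.
- **(U2)** If the graph has more than $2s+c$ vertices, then every tree decomposition of adhesion at most $c$ has a bag whose deletion leaves components of at most $s$ vertices. To find it, orient each tree edge toward its large side.

A *flat drawing* of $G$ in a surface writes $G$ as a union of edge-disjoint subgraphs, called *cells*. Each cell has at most three *terminals*, and its other vertices lie in no other cell. Each cell is assigned a closed disc with its terminals on the boundary, and two discs meet only in common terminals. With one extra handle we can add an edge between two terminals, or identify two terminals that share no cell.

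The *shallow vortex grid* $\mathscr S_k$ is a cylindrical grid with $k$ concentric cycles of length $4k$. Its first cycle $u_1\dots u_{4k}$ has the extra edges $u_{4i+1}u_{4i+3}$ and $u_{4i+2}u_{4i+4}$ for $0\le i<k$.

For $k\ge4$, this graph has a $K_{3,k}$ minor. Two disjoint paths can run along the first two cycles and swap at every crossing. The $k$ corresponding segments of the third cycle are adjacent to both paths and to the fourth cycle.

**Proposition 5.1** ([16]). *For every $k$ there are $\alpha,\gamma$ such that every $\mathscr S_k$-minor-free graph has a tree decomposition of adhesion at most $4\alpha$, each of whose torsos has Euler genus at most $\gamma$ after deleting at most $\alpha$ vertices. It can be computed in polynomial time. Conversely, each class $\mathcal C_\gamma$ excludes some $\mathscr S_k$.*

A $K_{2,t}$ minor is *rooted* at a set $R$ if each of the $t$ branch sets on its large side meets $R$. Drawings in the sphere have infinite face-width.

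**Proposition 5.2** ([3, Theorems 1 and 2]). *There are functions $w$ and $b$ with the following property. Let a 3-connected graph be embedded in a surface of Euler genus $g$ with face-width at least $w(g)$. If it has no $K_{2,t}$ minor rooted at $R$, then $R$ is covered by at most $b(g,t)$ faces.*

**Proposition 5.3** (Two Paths Theorem; see Graph Minors IX [15]). *Let $x,z,y,w$ be distinct vertices of a graph that has no disjoint $x$–$y$ and $z$–$w$ paths. Then it has a flat drawing in a disc with $x,z,y,w$ as terminals on the boundary, in this order.*

We also use standard facts about embeddings [14]. In a 3-connected graph embedded with face-width at least three, every face is bounded by an induced nonseparating cycle, and two faces share at most two vertices. The Euler genus of $K_{3,m}$ tends to infinity with $m$. For bounded genus, embeddings and face-width can be computed in polynomial time.

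### 5.2 Structural Result

**Lemma 5.4.** *For every $k$ there are $c,d$ such that for all $s,t$ there is $g$ with the following property. Given an $(s,c)$-unbreakable graph $G$ with no $\mathscr S_k$ minor and no $K_{3,t}$ minor, one can compute in time $\mathcal O(n^d)$ a flat drawing of $G$ in a surface of Euler genus at most $g$, with at most $g$ vertices in each cell.*

*Proof.* Here *bounded* means bounded in terms of $k,s,t$. The claim is trivial if $n$ is bounded. Take $\alpha,\gamma$ from Proposition 5.1. Let $\theta\ge4$ be at least $w(g')$ for all $1\le g'\le\gamma$, and set $c=4\alpha+\gamma\theta+10$.

**Step 1: a 4-connected core.** We maintain disjoint sets $A,U\subseteq V(G)$. Call the vertices of $U$ *nodes* and the components of $G-A-U$ *pieces*. The nodes of a piece are its neighbors in $U$. Obtain $J$ from $G[U]$ by making the node set of every piece a clique.

Initially, $A\cup U$ is the bag given by Proposition 5.1 and (U2), and $A$ is its deletion set. Then every piece has at most $s$ vertices, and $J$ has Euler genus at most $\gamma$. We apply the following two rules, giving priority to the first.

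(a) Suppose $J-S$ is disconnected for some $S$ with $|S|\le3$. Its components lie in distinct components of $G-A-S$. By (U1), one of them lies in a component with at most $s$ vertices. Remove it from $U$. In $J$, this contracts it to a vertex of degree at most three and then replaces that vertex by a clique on its neighbors. The genus does not increase.

(b) Suppose a minimum-genus embedding of $J$ has face-width less than $\theta$. Move the vertices on a shortest noncontractible noose from $U$ to $A$. Every component of the new $J$ has smaller Euler genus.

Rule (b) is used at most $\gamma$ times, so $|A|\le\alpha+\gamma\theta$. Pieces always have at most $s$ vertices. If $|U|<10$, then $n$ is bounded by (U1). Otherwise we end with a 4-connected graph $J$ embedded with face-width at least $\theta$.

Every triangle of $J$ is contractible and nonseparating, and so bounds a face. In particular, $J$ contains no $K_4$. The node set of a piece is therefore empty, a vertex, an edge or a facial triangle. By (U1), the pieces with a given node set have at most $3s$ vertices in total. Call a piece *active* if it is adjacent to $A$.

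**Step 2: covering the attachments of $A$ by faces.** For each piece with one or two nodes, choose one of them as its *base*.

A $K_{2,t}$ model in $J$ lifts to $G-A$ as follows. Keep a spanning tree of each branch set and one edge for each required adjacency. The kept edges contain no triangle. Add each piece with one or two nodes to the branch set of its base, if there is one. If a triangle is a node set, then at most two of its edges are kept, and they share a node. Add one piece on that triangle to the branch set of this node.

Fix $z\in A$. Let $R$ consist of the nodes adjacent to $z$ and the bases of pieces adjacent to $z$. A $K_{2,t}$ minor rooted at $R$ would lift to a $K_{3,t}$ minor, with $z$ as the third branch set. So Proposition 5.2 covers $R$ by boundedly many faces.

For pieces with three nodes, define $J_z$ as follows. Whenever a triangle is the node set of a piece adjacent to $z$, delete its edges and put in its face a *center* adjacent to its three nodes. The same lifting, with each center represented by such a piece, shows that $J_z$ has no $K_{2,t}$ minor rooted at the centers. Its face-width is at least that of $J$, since a noose through a center can be diverted through one node of the triangle.

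Moreover, $J_z$ is a subdivision of a 3-connected graph. It has minimum degree at least two, since $J$ has minimum degree at least four. Consider a proper separation of $J_z$ of order at most two. A center in the separator has at most one neighbor in one of the two strict sides. Move each such center to the other side, and put that neighbor, if any, into the separator.

The separator now consists of nodes, so we obtain a separation of $J$. Hence one strict side contains no node. It contains no center either, since centers have degree three. Originally, therefore, this side consisted of at most two of the moved nodes, each of degree two. So every such separation cuts off only the interior of a subdivided edge, as claimed.

By Proposition 5.2, boundedly many faces of $J_z$ cover the centers. Each face of $J_z$ either extends a face of $J$ or lies between just two centers. Taking all $z\in A$, we obtain a bounded set $\mathcal F$ of faces of $J$ such that:

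- every node adjacent to $A$, and every base of an active piece, lies on a face of $\mathcal F$;
- the triangle of every active piece with three nodes shares an edge with a different face that belongs to $\mathcal F$.

Bounded covers can be found greedily. A face with more than $2b$ uncovered vertices of $R$ belongs to every cover of size $b$. Once no such face remains, at most $2b^2$ vertices are uncovered.

**Step 3: the structure along a face.** Fix a face in $\mathcal F$ with boundary cycle $C$. Let $I$ consist of $U\setminus V(C)$ and all pieces with at least two nodes off $C$. Since $C$ is nonseparating, $I$ is connected in $G$.

*Claim 1. Boundedly many active pieces have exactly two nodes, one on $C$ and one off $C$.*

Otherwise $t$ of them are adjacent to one $z\in A$. They are also adjacent to $I$, and to the connected set formed by $C$ and the pieces with at least two nodes on $C$. This gives a $K_{3,t}$ minor.

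For the next two claims, assume that $C$ is not a triangle. For a subpath $P$ of $C$, let $\widehat P$ consist of $P$ and all pieces that have at most one node off $C$ and whose nodes on $C$ form a vertex or an edge of $P$. This set is connected and disjoint from $I$. Disjoint paths give disjoint sets. If $P$ has an inner vertex, then $\widehat P$ is adjacent to $I$, because that vertex has a $J$-neighbor off $C$.

*Claim 2. A bounded set of nodes meets every subpath $P$ of $C$ for which $\widehat P$ is adjacent to two vertices of $A$.*

Otherwise greedy selection along $C$ gives many disjoint such paths. Keep every third one and extend it by a vertex at each end. For $t$ of these paths, the sets $\widehat P$ are adjacent to the same two vertices of $A$ and to $I$. This gives a $K_{3,t}$ minor.

For an edge $e=xy$ of $C$ and $z\in A$, define a graph $Y(e,z)$. It consists of the edge $xy$, if it is in $G$, and all pieces whose nodes on $C$ are exactly $x,y$, with their edges to nodes and to $z$. If some of these pieces have a third node $w$, then $w$ is unique, since $xyw$ is the other face at $e$. Call $e$ *crossed* if, for some $z$, the graph $Y(e,z)$ has disjoint $x$–$y$ and $z$–$w$ paths.

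*Claim 3. Boundedly many edges of $C$ are crossed.*

Otherwise $t$ edges are crossed for the same $z$. Realize $C$ as a cycle $\Lambda$ of $G$ that avoids $A\cup I$ and uses the given $x$–$y$ path for each of these edges. The interior of each $z$–$w$ path lies in one component of $K-\Lambda$, for some piece $K$. This component is adjacent to $z$, to $w\in I$ and to $\Lambda$. These $t$ components again give a $K_{3,t}$ minor.

**Step 4: the drawing.** Let $X$ be a bounded set of nodes containing:

- the nodes that lie on two faces of $\mathcal F$, or on a triangular face of $\mathcal F$;
- the sets from Claim 2 and the ends of all crossed edges;
- at least one node of every face of $\mathcal F$.

Consider a face of $\mathcal F$ with boundary $C$, and a component $Q$ of $C-X$. By Claim 2, $\widehat Q$ is adjacent to at most one vertex of $A$. If there is one, call it $z$, and place a copy of $z$ in the face next to $Q$.

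For each node $x$ of $Q$, make one cell with terminals $x,z$. It contains the edge $xz$, if present, and the pieces whose only node is $x$.

For each edge $e=xy$ of $Q$, draw $Y(e,z)$. If there is no third node, it is one cell with terminals $x,y,z$. Otherwise Proposition 5.3 gives a flat drawing of it in the union of the triangles $xyz$ and $xyw$. No triangle $xyw$ is used twice or belongs to $\mathcal F$, because $C$ is induced and $x,y\notin X$.

Next, draw the remaining edges of $G[U]$ and the remaining inactive pieces that have a node. Group them by node set, and place each group as a cell at its vertex, edge or facial triangle. All cells have bounded size.

What is left consists of $G[A]$, the edges between $A$ and $X$, the pieces without nodes, and some active pieces. By Step 2, each remaining active piece with a node is either counted in Claim 1, or has one of boundedly many node sets. These sets are the vertices and edges that lie on a face of $\mathcal F$ and meet $X$, and the triangles on such edges.

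So only boundedly many vertices and edges are missing. Add them, and identify the copies of each vertex of $A$, using boundedly many handles. Every step takes polynomial time, with an exponent depending only on $k$. ∎

The next lemma lets us apply this result to clique-sums.

**Lemma 5.5.** *For every $\gamma$ there is $c$ such that, for every $s$, the $(s,c)$-unbreakable graphs in $\mathcal C_\gamma$ exclude some $K_{3,t}$ as a minor.*

*Proof.* Let $c\ge6$ bound the size of cliques of Euler genus at most $\gamma$. Let $T$ be the torso of the bag given by (U2). Suppose $G$ has a $K_{3,t}$ model with $t$ very large, and call the three branch sets on its small side *hubs*.

A component of $G-V(T)$ has at most $s$ vertices and at most $c$ neighbors. So every hub meets $T$, and it does so in a connected set. Since $T$ has bounded genus, only boundedly many other branch sets meet $T$. Each remaining branch set lies in a component whose neighborhood contains a triangle of $T$ with one vertex in each hub.

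A triangle lies in boundedly many cliques of $T$. By (U1), we therefore obtain many distinct such triangles $\Delta_1,\Delta_2,\dots$. Embed the component of $T$ containing them cellularly in a surface of Euler genus at most $\gamma$. By pigeonhole, assume that the triangles are all homologous over $\mathbb Z_2$.

Then $\Delta_1+\Delta_i$ is the boundary of a set of faces, and also of its complement. The at most six vertices of these two triangles separate the two sides, in $G$ as well as in $T$. By unbreakability, one of the two sets of faces, say $R_i$, has bounded size.

By the sunflower lemma, assume that $R_i$ is the disjoint union of a fixed set $R$ and a set $R_i'$, with the $R_i'$ pairwise disjoint. Put $Z=\Delta_1+\partial R$, so that $\partial R_i'=\Delta_i+Z$. An edge lies in $\partial R_i'$ for at most two indices $i$. Hence $Z\subseteq\Delta_i$ for all but boundedly many $i$. Since $Z$ has even degrees and lies in two distinct triangles, it is empty.

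Thus the triangles bound regions with disjoint interiors. Replace the interior of each region by one vertex adjacent to its three corners. The hubs stay connected, since each meets every triangle in just one vertex. We obtain a large $K_{3,t'}$ minor in a surface of Euler genus at most $\gamma$, a contradiction. ∎

### 5.3 Algorithmic Result

We need two more known results.

**Proposition 5.6** ([12]). *Let $\psi$ be a CMSO formula, possibly with free vertex variables. For every $c$ there is $s$ such that, if $\psi$ can be evaluated on $(s,c)$-unbreakable graphs in time $\mathcal O(n^d)$ with $d>4$, then it can be evaluated on all graphs in time $\mathcal O(n^d)$.*

**Proposition 5.7** ([9]). *Whether a graph of Euler genus at most $g$ contracts to a graph isomorphic to $H$ can be decided in time $f(|V(H)|,g)\cdot n^3$, for some function $f$.*

**Lemma 5.8.** *Let $F$ be a cell with terminal set $S$ and with no representative outside $S$. Either the instance is negative, or $F$ can be replaced, without changing the answer, by a graph drawn in a disc with $S$ on its boundary.*

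*Proof.* Let $\mathcal Q(F)$ be the set of labeled contractions of $F$ with vertex set $S$. In a witness structure, every vertex of $F$ has a monochromatic path to $S$ inside $F$. Contracting a forest of such paths shows that the instance is positive if and only if it is positive after replacing $F$ by some member of $\mathcal Q(F)$. So only $\mathcal Q(F)$ matters, and we may assume it is nonempty.

Let $E_0$ consist of the pairs in $S$ that are edges of $F$ or neighborhoods of components of $F-S$. If no component has three neighbors, then $\mathcal Q(F)=\{(S,E_0)\}$, and we use this graph.

Otherwise every member of $\mathcal Q(F)$ is connected and contains $E_0$. The members are the three graphs obtained from $(S,E_0)$ by joining one terminal to the other two, and possibly the triangle on $S$. If the triangle is not a member, use $(S,E_0)$ with one new vertex adjacent to all of $S$. If it is a member, use $(S,E_0)$ with a new triangle matched to $S$. In both cases $\mathcal Q$ is unchanged, and the graph has the required drawing. ∎

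*Proof of Theorem 3.* Fix $H$. The class $\mathcal C$ is minor-closed, so membership is expressible in CMSO and testable in cubic time [15]. Let $\psi$ state that $G\in\mathcal C$ and that $G$ has a witness structure into $H$ with the given distinct representatives.

By Section 5.1, $\mathcal C$ excludes some $\mathscr S_k$. Choose $c$ large enough for Lemma 5.4 and, if $\mathcal C=\mathcal C_\gamma$, for Lemma 5.5. Let $s$ be given by Proposition 5.6. It suffices to treat $(s,c)$-unbreakable graphs, and we may reject those outside $\mathcal C$. The rest exclude some fixed $K_{3,t}$, by assumption or by Lemma 5.5.

Compute a flat drawing by Lemma 5.4. At most $|V(H)|$ cells contain a representative that is not a terminal. Redraw these cells edge by edge, using a bounded number of handles. Apply Lemma 5.8 to the other cells, each in constant time.

The result is an equivalent instance of bounded Euler genus. Lemma 2.2 turns it into an unlabeled instance of bounded genus with a target of bounded size, which Proposition 5.7 solves. The exponent of the running time depends only on $\mathcal C$.

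For $H$-Contractibility, try all $n^{|V(H)|}$ choices of representatives. ∎

## 6 Conclusion

We showed that contraction to a fixed target remains tractable when surfaces are combined by clique-sums, and becomes NP-complete as soon as one apex or one vortex is allowed. This settles the problem for every excluded clique or biclique. It also rules out an extension of the bounded-genus algorithm to apex-minor-free graphs, unless P = NP.

We have not classified all minor-closed classes. Theorem 1 gives hardness whenever the class excludes no apex graph. Among classes that exclude one, both behaviors occur, and the exact boundary is open. A first step would be to find the least $k$ for which $\mathcal P_k$ is hard.

Two algorithmic questions also remain. Can the algorithm of Theorem 3 be made uniform? Is the unlabeled problem on these classes fixed-parameter tractable in $|V(H)|$?
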